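# The Optimal Run Size for Model-free Screening of Black-box Models with Qualitative and Quantitative Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-factor-at-a-time designs use on the order of $p\log p/\tau$ runs to find which of $p$ factors have a total Sobol' index of at least $\tau$. We determine how many runs this task requires, for bounded black-box models with arbitrary interactions and independent factors of any type. Let $\nu$ be a bound on the mean dimension, where $\nu=p$ imposes no restriction, and let $m=\min(p,\nu/\tau)$. The optimal run size of a single-stage design has order $m\log p/\tau$. For $p\ge1/\tau$, the optimal run size of a sequential design has order $m\log p+m\log m\log(1/\tau)$. Thus, with no restriction on interactions, one-factor-at-a-time designs are rate optimal in a single stage, while sequential experimentation replaces $1/\tau$ by $\log(1/\tau)$. The main tool is a form of sequential bifurcation that stays exactly unbiased when effects cancel. One replicate estimates all $p$ total variances with at most $2+(1+\nu)\log_2p$ runs on average.

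## 1 Introduction

Simulation codes and machine learning pipelines can have hundreds of inputs, and one evaluation can take hours. Some inputs are qualitative, such as the choice of a material or a boosting algorithm. Others are quantitative, such as a thickness or a learning rate. Before such a model is emulated or optimized, it pays to find the inputs that matter. The usual measure of importance is the total Sobol' index (Sobol', 1993; Homma and Saltelli, 1996), which counts every nonlinear effect and interaction involving a factor. This article asks how many runs are needed to find the factors with a large total index when the form of the response is unknown.

The standard model-free designs are collections of one-factor-at-a-time (OFAT) designs (Morris, 1991; Jansen, 1999). Xiao, Joseph and Ray (2023) optimized their levels to obtain maximum OFAT (MOFAT) designs. Song and Joseph (2026), whose article is our starting point, extended MOFAT designs to nominal, ordinal and discrete-numeric factors and asked for more flexible run sizes. Yu and Joseph (2026) improved their space-filling properties. All of these designs spend $p+1$ runs on each base point.

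Group screening (Watson, 1961) saves runs by changing many factors together, but effects within a group can cancel. Sequential bifurcation (Bettonvil and Kleijnen, 1997) prevents this by assuming a low-order polynomial whose main effects have known signs. De Castro and Janon (2015) give guarantees for sparse additive models, and Moon, Dean and Santner (2012) form groups with the help of a fitted Gaussian process.

In computer science, unnormalized total indices are called influences. Random grouping and binary search are used there to test whether a function depends on few variables (Fischer et al., 2004; Blais, 2009). They are also used to find sensitive coordinates of monotone functions (Rubinfeld and Vasilyan, 2019) and at base points that are stable under perturbation (Chen, Waingarten and Xie, 2017; for this notion of stability see Khot, Minzer and Safra, 2018). Bao, De and Kannan (2026) estimate the largest influence of a Boolean function with a number of queries polynomial in the total influence and the inverse accuracy. To our knowledge, no earlier work identifies the optimal run size for screening a general model.

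In this work, we obtain upper and lower bounds that agree up to a constant factor, logarithms included. Table 1 summarizes them. The lower bounds hold for every design and every method of analysis. When there are fewer than $1/\tau$ factors, our sequential bounds differ by a factor of $\log p$.

*Table 1. Order of the optimal run size for separating total indices of at least $\tau$ from those of at most $\tau/2$, when $p\ge1/\tau$.*

| Model class | Single-stage | Sequential |
|---|---|---|
| Arbitrary interactions | $p\log p/\tau$ | $p\log p\,\log(1/\tau)$ |
| Mean dimension at most $\nu\le p\tau$ | $\nu\log p/\tau^2$ | $(\nu/\tau)\{\log p+\log(\nu/\tau)\log(1/\tau)\}$ |

Section 2 sets up the problem, and Section 3 constructs the new bifurcation design. Sections 4 and 5 give the optimal run sizes of sequential and single-stage designs. Section 6 lists open questions. All proofs are in the Supplementary Materials.

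## 2 Background: total Sobol' indices and screening

### 2.1 Sobol' designs and mean dimension

Let $x_1,\dots,x_p$ be independent factors with known distributions on arbitrary spaces. This covers nominal, ordinal, discrete-numeric and continuous factors alike. The output $y(\mathbf x)$ is deterministic, with variance $0<\sigma^2<\infty$.

Let $\mathbf A$ and $\mathbf B$ be independent draws of $\mathbf x$. For a set $S$ of factors, let $\mathbf A^{(S)}$ be the base point $\mathbf A$ with its entries in $S$ replaced by those of $\mathbf B$. Define
$$D(S)=y(\mathbf A^{(S)})-y(\mathbf A),\qquad V(S)=\tfrac12\,\mathbb E[D(S)^2].$$
We call $\Delta_k=D(\{k\})$ the elementary effect of factor $k$. Its total variance is $V_k=V(\{k\})$, and its total Sobol' index is $t_k=V_k/\sigma^2$. A Sobol' design estimates $V_k$ by averaging $\Delta_k^2/2$ over independent pairs $(\mathbf A,\mathbf B)$ (Jansen, 1999).

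Let $\sigma_u^2$ be the variance of the functional ANOVA component indexed by the set $u$. Then $V(S)=\sum_{u\cap S\ne\emptyset}\sigma_u^2$ (Sobol', 1993; Liu and Owen, 2006), and therefore
$$\max_{k\in S}V_k\le V(S)\le\sum_{k\in S}V_k. \tag{1}$$
The sum $\sum_kt_k=\sum_u|u|\sigma_u^2/\sigma^2$ is the *mean dimension*. It equals one for additive models, is at most two when all interactions involve two factors, and never exceeds $p$. A small mean dimension does not require any factor or interaction to be absent.

### 2.2 The screening problem

Without a condition on the tails of the output, nearly all of the variance could come from a region that the design never visits. We therefore fix a constant $K\ge2$ and let $\mathcal F(p,\nu,K)$ be the class of models with
$$\sup y-\inf y\le K\sigma,\qquad \sum_{k=1}^pt_k\le\nu .$$
No smoothness, monotonicity or sparsity is assumed.

**Definition 1.** A set of factors is a *correct $(\tau,\varepsilon)$-selection* if it contains every $k$ with $t_k\ge\tau$ and no $k$ with $t_k\le(1-\varepsilon)\tau$.

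A *sequential* design may choose each run using the earlier outputs. A *single-stage* design chooses all runs before seeing any output. Both may be randomized and may use $\nu,K,\tau,\varepsilon$ and the factor distributions.

Let $N_{\rm seq}$ be the smallest $N$ such that, whatever the factor distributions, some sequential design with at most $N$ runs returns a correct selection with probability at least $2/3$ for every model in $\mathcal F(p,\nu,K)$. Define $N_{\rm one}$ in the same way for single-stage designs. Both are governed by
$$m=\min(p,\nu/\tau),$$
which bounds the number of factors with $t_k\ge\tau$.

## 3 Bifurcation for arbitrary black-box models

### 3.1 A symmetry property of elementary effects

Bifurcation splits a group $S$ when $|D(S)|$ is large and discards it otherwise. It misses a large effect $\Delta_k$ when the other members of a group cancel it. Indeed, no method can cheaply find all the large effects at every base point. If $y$ is the indicator of an unknown corner of $\{-1,1\}^p$ and the base point is adjacent to that corner, then finding the one sensitive factor takes on the order of $p$ runs.

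However, the same effect can be observed from either end of the pair $(\mathbf A,\mathbf A^{(k)})$, and the two ends have the same distribution. For a group $S$ containing $k$,
$$D(S)=\Delta_k+\{y(\mathbf A^{(S)})-y(\mathbf A^{(k)})\}.$$
Cancellation thus occurs only if the output is unstable around the *other* end, $\mathbf A^{(k)}$. This suggests assigning each effect to the less stable of its two ends.

We measure stability at $\mathbf A$ with a few pilot runs, and we start discarding groups only at sizes where the pilot shows no instability. If $\mathbf A$ is the less stable end, these groups are too small to cancel $\Delta_k$. By symmetry, $\mathbf A$ is the less stable end exactly half of the time. Base points that force small groups are expensive, but (1) shows that they are rare.

### 3.2 Construction of the design

Algorithm 1 examines a set $Q$ of factors and leaves all other factors at their base values.

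---

**Algorithm 1.** One replicate of piloted bifurcation

*Input:* a nonempty set $Q$ of factors and a scale $b>0$.

1. Let $L\ge0$ be the smallest integer with $2^{L+1}\ge|Q|$. Pad $Q$ with inert dummy factors to size $2^{L+1}$ and put it in uniformly random order.
   - The first half forms the leaves of a complete binary tree. A node of height $h$ stands for the set of $2^h$ factors below it.
   - For $h=1,\dots,L$, the pilot set $P_h$ consists of the first $2^h-1$ factors of the second half.
2. Independently draw $\mathbf A$, $\mathbf B$, a uniform $U\in(0,1)$ and a fair coin. Put $a=b\sqrt U/2$, and call a set $S$ *active* if $|D(S)|>a$. Evaluate $y(\mathbf A)$.
3. *Pilot.* Evaluate $D(P_1),\dots,D(P_L)$. Let $H$ be the smallest $h$ for which $P_h$ is active, or $L+1$ if there is none.
4. *Search.* Evaluate $D$ at every node of height at least $H-1$. Then, for $h=H-1,\dots,1$, evaluate it at both children of each evaluated active node of height $h$.
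5. *Record.* For each evaluated leaf $k$, let $S_h$ be its ancestor of height $h$. Let $H_k$ be the smallest $h\ge1$ with $|D(S_h)-\Delta_k|>a$, or $L+1$ if there is none. Record $k$ if $|\Delta_k|>2a$ and either $H_k>H$, or $H_k=H$ and the coin shows heads.

---

Step 5 needs no further runs, because the ancestors of an evaluated leaf have all been evaluated.

As an example, take $p=8$ and $y=x_1+x_3x_4x_6$. Suppose that $\mathbf A=(1,\dots,1)$, $\mathbf B=-\mathbf A$, $a=1/2$, and the factors are in their natural order. Then $P_1=\{5\}$ is inactive and $P_2=\{5,6,7\}$ is active, so $H=2$. The group $\{1,2\}$ is split and factor 1 is recorded. The group $\{3,4\}$ is discarded, because its two effects cancel.

Now exchange $A_3$ with $B_3$ and use the order $(6,7,3,5,4,1,2,8)$. In this equally likely draw, factor 4 appears in the pilot instead of next to factor 3. We get $H=1$ and $H_3=2$, so factor 3 is recorded. The following result shows that such compensation is always exact.

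**Theorem 1.** *Let $y$ be square integrable, and put $w=\sum_{k\in Q}V_k/b^2$.*

*(i) For every $k\in Q$ and every measurable $\varphi\ge0$,*
$$\mathbb E\big[\varphi(|\Delta_k|)\,\mathbb I\{k\text{ is recorded}\}\big]=\tfrac14\,\mathbb E\big[\varphi(|\Delta_k|)\min(1,\Delta_k^2/b^2)\big].$$

*(ii) The expected number of runs is at most $L+2+\sum_{j=1}^L\min(2^j,24w)$.*

By part (i), inverse probability weighting gives the estimator
$$Z_k=2\max(\Delta_k^2,b^2)\,\mathbb I\{k\text{ is recorded}\},\qquad \mathbb EZ_k=V_k,\qquad \mathbb EZ_k^2\le\mathbb E\Delta_k^4+2b^2V_k .$$
For comparison, one OFAT replicate gives $\Delta_k^2/2$, whose second moment is $\mathbb E\Delta_k^4/4$.

If $b^2=24\sigma^2$ and the mean dimension is $\nu$, then all $p$ of these estimates cost at most $2+(1+\nu)\log_2p$ runs on average. They are unbiased for any $b$, and the algorithm does not use $\nu$.

For screening, the useful case is $b\ge\sup y-\inf y$. Then
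$$\mathbb P(k\text{ is recorded})=\gamma t_k,\qquad \gamma=\sigma^2/(2b^2). \tag{2}$$
Each replicate thus tosses a coin for every factor at once, with success probability proportional to the total index of that factor.

## 4 Optimal run size for sequential designs

Our main result is the following.

**Theorem 2.** *There are an absolute constant $m_0$ and constants $c,C>0$, depending only on $K$, with the following property. Let $2\le\nu\le p$, $0<\tau\le1/8$, $0<\varepsilon\le1/2$ and $m\ge m_0$.*

*(a) If $p\ge1/\tau$, then*
$$c\,\Psi\le N_{\rm seq}\le C\,\Psi,\qquad \Psi=m\log p+\varepsilon^{-2}\,m\log m\,\log(1/\tau).$$

*(b) If $p<1/\tau$, then*
$$c\,\varepsilon^{-2}\tau^{-1}\log p\le N_{\rm seq}\le C\,\varepsilon^{-2}\tau^{-1}(\log p)^2 .$$

The first term of $\Psi$ is the cost of naming $m$ factors out of $p$. The second is the cost of deciding whether each one is above the threshold. That decision takes about $\varepsilon^{-2}\log m$ records per factor, and each record costs about $\log(1/\tau)$ runs. For fixed $\varepsilon$ and up to logarithms, the run size is $m+1/\tau$ in both cases of the theorem.

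### 4.1 Construction of an optimal design

Repeating Algorithm 1 on all factors would waste runs on the very important factors and on the many negligible ones. Algorithm 2 retires the former and sieves out the latter. The sieve uses repeated random grouping, as in the sketches of Cormode and Muthukrishnan (2005). We write $\gamma_0=1/(4K^2)$ and do not optimize the constants.

---

**Algorithm 2.** Sequential screening

0. *Scale.* Let $\hat\sigma^2$ be the average of $\{y(\mathbf A)-y(\mathbf B)\}^2/2$ over $\lceil4050K^2/\varepsilon^2\rceil$ independent pairs. Use $b^2=2K^2\hat\sigma^2$ in all replicates. If $p\le\nu/\tau$, let $F$ contain all factors, put $q=p$, and go to step 3.
1. *Sieve.* Perform $R=\lceil\log_2(100m)\rceil$ independent rounds. In each round:
   - Assign the factors independently and uniformly to $M=\lceil160m\rceil$ groups.
   - Treat each group as one factor, and run $n_0=\lceil4/(\gamma_0\tau)\rceil$ replicates.
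   - Flag the members of every group that is recorded at least once.

   Keep the factors flagged in at least $R/2$ rounds.
2. *List.* Run $n_1=\lceil2\log(100m)/(\gamma_0\tau)\rceil$ replicates, each on the kept factors not yet recorded in this step. Skip the pilot sets $P_h$ with $h\le L-L_0$, where $L_0=\lceil\log_2(200\nu n_1)\rceil$, and treat them as inactive. Let $F$ be the set of recorded factors and put $q=16100m$. Halt if $|F|>q$.
3. *Decide.* Put $n=\lceil15\log(100q)/(\gamma_0\varepsilon^2\tau)\rceil$ and $r=(1-\varepsilon/2)\gamma_0\tau n$. Run $n$ replicates, each on the factors of $F$ recorded fewer than $r$ times so far in this step. Select the factors whose count reaches $r$.

---

### 4.2 Models that are hard to screen

For the lower bounds, let $x_1$ be uniform on $[0,1]$ and let $x_2,\dots,x_p$ be two-level factors, uniform on $\{-1,1\}$. Consider
$$y(\mathbf x)=x_2\prod_{k\in S(x_1)}x_k, \tag{3}$$
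where $S(\cdot)$ is a step function whose values are subsets of $\{3,\dots,p\}$. The quantitative factor decides which qualitative factors are involved. Here $\sigma^2=1$, and $t_k=\mathbb P\{k\in S(x_1)\}$ for $k\ge3$.

Let $\mathcal G(s,\tau)$ be the family of models (3) in which at most $s$ of the indices $t_3,\dots,t_p$ are nonzero and none exceeds $2\tau$.

**Proposition 1.** *There are absolute constants $s_0$ and $c>0$ with the following property. Let $s_0\le s\le p-2$, $0<\tau\le1/8$ and $0<\varepsilon\le1/2$. Suppose that a sequential design with at most $N$ runs makes a correct $(\tau,\varepsilon)$-selection among factors $3,\dots,p$, with probability at least $0.6$, for every model in $\mathcal G(s,\tau)$. Then*
$$N\ge c\left[s\log p+\varepsilon^{-2}\{s\log(1/\tau)+1/\tau\}\log s\right].$$

The proof exploits the fact that each run of (3) returns one bit. It adapts methods for estimation under communication constraints (Barnes, Han and Özgür, 2020; Acharya et al., 2023), together with a distribution-dependent form of Pinsker's inequality (Ordentlich and Weinberger, 2005). Replacing $x_k$ by $\operatorname{sign}(x_k-1/2)$ for $k\ge2$ gives the same bound when all factors are uniform on $[0,1]$.

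## 5 Optimal run size for single-stage designs

When runs must be launched in one batch, the design cannot move toward the regions where the output is sensitive. The next result gives the price.

**Theorem 3.** *Under the conditions of Theorem 2, with $\varepsilon=1/2$ and either $p\ge1/\tau$ or $p<1/\tau$,*
$$c\,\frac{m\log p}{\tau}\le N_{\rm one}\le C\,\frac{m\log p}{\tau}.$$
*The upper bound is attained by a Sobol' design when $p\le\nu/\tau$, and by Sobol' designs on random groups of factors otherwise.*

The upper bound combines familiar ingredients, so the substance of the theorem is that it cannot be improved. When $p\le\nu/\tau$, no single-stage design improves on the OFAT structure by more than a constant factor in the worst case. This includes space-filling designs analyzed with a surrogate model.

For the threshold $\tau=0.01$ that Song and Joseph (2026) use to mark influential factors, and $\nu=2$, the condition reads $p\le200$. Theorem 3 therefore supports their choice of the OFAT structure for one-shot screening at such dimensions.

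Theorems 2 and 3 also give the value of sequential experimentation. For $p\ge1/\tau$ and $\varepsilon=1/2$, the ratio $N_{\rm one}/N_{\rm seq}$ is at least of order $1/\{\tau\log(1/\tau)\}$, and it is of order $1/\tau$ when $\log p\ge\log m\log(1/\tau)$.

## 6 Conclusion

We have found the order of the optimal run size for model-free screening, in a single stage for any number of factors and sequentially for $p\ge1/\tau$. The sequential design is a group screening method that needs no knowledge of the signs of effects or of the structure of interactions.

These are worst-case results with conservative constants. We have not tested the designs numerically, and we do not claim a saving for problems with a few dozen factors. Three questions remain. The first is to close the factor $\log p$ in Theorem 2(b). The second is how few stages suffice to approach the sequential rate. The third is whether the base points can be made space-filling, as in MOFAT designs, while keeping the symmetry behind Theorem 1.

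## Supplementary Materials

Constants in $O(\cdot)$ depend only on $K$. Logarithms without a subscript are natural.

### S1 Proof of Theorem 1

*Part (i).* Factor $k$ falls in the tree with probability $1/2$, independently of $(\mathbf A,\mathbf B,U)$. Condition on the leaf that it occupies. Define $H_k$ as in step 5, whether or not this leaf is evaluated, and let
$$W=\{H_k>H\}\cup\{H_k=H\text{ and heads}\}.$$
Suppose that $W$ occurs and $|\Delta_k|>2a$. For $1\le h\le H-1$ we have $h<H_k$, so $|D(S_h)|\ge|\Delta_k|-a>a$. All of these ancestors are active, and step 4 reaches the leaf. Hence $k$ is recorded exactly on the event $W\cap\{|\Delta_k|>2a\}$.

List the other $2^L-1$ leaf positions so that, for every $h$, the first $2^h-1$ of them lie below $S_h$. Consider the map that makes three changes:

- It exchanges $A_k$ with $B_k$.
- For each $i$, it exchanges the factor in the $i$th listed position with the $i$th factor of the second half.
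- It turns the coin over.

This map is an involution and preserves the conditional distribution. Denote its results by primes. The new base point is $\mathbf A^{(\{k\})}$. The new pilot sets are $P_h'=S_h\setminus\{k\}$, and the new ancestors of $k$ are $S_h'=P_h\cup\{k\}$. Therefore
$$\Delta_k'=-\Delta_k,\qquad D'(P_h')=D(S_h)-\Delta_k,\qquad D'(S_h')-\Delta_k'=D(P_h).$$
The map thus exchanges $H$ with $H_k$, and $W$ with its complement, while preserving $|\Delta_k|$ and $a$. It follows that
$$\mathbb E\big[\varphi(|\Delta_k|)\,\mathbb I\{|\Delta_k|>2a\}\,\mathbb I_W\big]=\tfrac12\,\mathbb E\big[\varphi(|\Delta_k|)\,\mathbb I\{|\Delta_k|>2a\}\big].$$
Finally, $\mathbb P(|\Delta_k|>2a\mid\mathbf A,\mathbf B)=\min(1,\Delta_k^2/b^2)$. Multiplying by the probability $1/2$ of falling in the tree proves (i).

*Part (ii).* Given the random order, (1) shows that a set $S$ is active with probability
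$$\mathbb E\min\{1,4D(S)^2/b^2\}\le\frac{8V(S)}{b^2}\le\frac8{b^2}\sum_{k\in S}V_k .$$
Each factor belongs to $P_i$ with probability less than $2^{i-L-1}$. A union bound gives
$$\mathbb P(H\le h)\le\sum_{i=1}^h8w\,2^{i-L-1}\le8w\,2^{h-L},\qquad 1\le h\le L. \tag{4}$$
The nodes of height $h$ partition a random half of the padded list, so the expected number of active ones is at most $4w$.

A node of height $h-1$ is evaluated only if $H\le h$ or its parent is active. The expected number of evaluated nodes of height $h-1$ is therefore at most
$$2^{L-h+1}\cdot8w\,2^{h-L}+2\cdot4w=24w .$$
It is also at most $2^{L-h+1}$. Summing over $h=1,\dots,L$ and adding the base point, the root and the $L$ pilot runs proves (ii). $\square$

### S2 Proof of the upper bounds in Theorem 2

Call a factor *important* if $t_k\ge\tau$ and *minor* if $t_k\le\tau/160$.

**Step 0.** Each term of $\hat\sigma^2$ has mean $\sigma^2$ and lies in $[0,K^2\sigma^2/2]$, so its variance is at most $K^2\sigma^4/2$. By Chebyshev's inequality, $|\hat\sigma^2/\sigma^2-1|\le\varepsilon/9$ with probability at least $0.99$. Condition on such a value of $\hat\sigma^2$ from now on. Then $b\ge K\sigma$, and (2) holds with
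$$(1-\varepsilon/8)\gamma_0\le\gamma\le(1+\varepsilon/8)\gamma_0<1/8 .$$

**Cost of a replicate.** Let $\rho=\gamma\sum_{k\in Q}t_k=w/2$ be the expected number of records in a replicate. For any $q\ge|Q|$ and $1\le d\le q$,
$$\mathbb E(\text{runs})\le4d+(1+48\rho)\log_2(2q/d). \tag{5}$$
To see this, note that $L\le\log_2q$, so $L+2\le2d+\log_2(2q/d)$. In Theorem 1(ii), the terms with $2^j\le d$ sum to at most $2d$. There are at most $\log_2(2q/d)$ other terms, each at most $48\rho$.

**Step 1.** Steps 1 and 2 are used only when $m=\nu/\tau<p$. There are then at most $m$ important factors and at most $160m$ factors that are not minor.

Given the grouping, the groups are independent factors. By (1), their total indices sum to at most $\nu$. Also, $3.75\le\gamma\tau n_0\le5$.

The group of an important factor has index at least $\tau$. It goes unrecorded in a round with probability at most $e^{-3.75}<1/16$. The group of a minor factor has expected index at most $\tau/160+\nu/M\le\tau/80$. It is recorded in a round with probability at most $\gamma n_0\tau/80\le1/16$.

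For either kind of factor, the probability of at least $R/2$ such errors is at most
$$2^R16^{-R/2}=2^{-R}\le1/(100m).$$
Hence all important factors are kept with probability at least $0.99$. Moreover, the indices of the kept minor factors have expected sum at most $\nu2^{-R}\le\tau/100$.

Apply (5) with $q=M$ and $d=M\tau$. Each replicate costs $O\{\nu\log(1/\tau)\}$ runs on average, so step 1 costs $O\{m\log m\log(1/\tau)\}$.

**Step 2.** We analyze an ideal version in which the values of the skipped pilot sets are supplied free of charge and are used. By (4), some skipped set is active in a given replicate with probability at most $16\gamma\nu2^{-L_0}\le1/(100n_1)$. The actual and ideal versions therefore coincide with probability at least $0.99$.

In the ideal version, (2) holds conditionally on the past for every factor still under examination. A kept important factor is missed with probability at most $e^{-\gamma\tau n_1}\le1/(100m)$. So, with probability at least $0.99$, none is missed. Counting minor and other factors separately,
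$$\mathbb E|F|\le160m+\gamma n_1\tau/100\le161m .$$
By Markov's inequality, $|F|\le q$ with probability at least $0.99$.

By the count in the proof of Theorem 1(ii), a replicate costs at most $2+L_0+48\rho\log_2p$ runs on average, given the past. Each factor is recorded at most once, so the values of $\rho$ have expected sum $\mathbb E|F|$. Since $L_0=O(\log m)$, step 2 costs
$$O\{\tau^{-1}(\log m)^2+m\log p\}.$$
The first term is $O\{m\log m\log(1/\tau)\}$, because $\log m\le\nu+\log(1/\tau)\le2\nu\log(1/\tau)$.

**Step 3.** Condition on $F$. Until a factor $k\in F$ is retired, its conditional probability of being recorded in the next replicate is $\gamma t_k$, whichever other factors remain. Hence $k$ is selected with probability $\mathbb P\{\mathrm{Bin}(n,\gamma t_k)\ge r\}$.

Put $\mu=\gamma_0\tau n$, so that $r=(1-\varepsilon/2)\mu$. The binomial mean is at least $(1-\varepsilon/8)\mu$ if $t_k\ge\tau$. It is at most $(1-7\varepsilon/8)\mu$ if $t_k\le(1-\varepsilon)\tau$. By the Chernoff bounds, each error probability is at most
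$$\exp\{-(3\varepsilon/8)^2\mu/2\}\le\exp(-\varepsilon^2\mu/15)\le1/(100q).$$
So all decisions on $F$ are correct with probability at least $0.99$.

This step makes at most $q\lceil r\rceil=O(q\tau n)$ records, which bounds the expected sum of the values of $\rho$. There are two cases.

- If $p\ge1/\tau$, then $q\tau\ge1$. Applying (5) with $d=q\tau$ bounds the expected cost by
$$O\{q\tau n\log(1/\tau)\}=O\{\varepsilon^{-2}m\log m\log(1/\tau)\}.$$
- If $p<1/\tau$, then $q=p$ and $q\tau<1$. Applying (5) with $d=1$ gives
$$O(n\log p)=O\{\varepsilon^{-2}\tau^{-1}(\log p)^2\}.$$

**A fixed budget.** Halt the design if it would exceed ten times the sum of these bounds on the expected cost, including the $O(\varepsilon^{-2})$ runs of step 0. By Markov's inequality, the ideal version exceeds this budget with probability at most $0.1$. The six other failure events above each have probability at most $0.01$. The design therefore succeeds with probability greater than $2/3$. $\square$

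### S3 Proof of Proposition 1

**A counting bound.** Let $S(x_1)=S$ for $x_1\le\tau$ and $S(x_1)=\emptyset$ otherwise, where $S$ is a uniformly random subset of $\{3,\dots,p\}$ of size $s$. The only correct selection is $S$. For each value of its internal randomness, the design can return at most $2^N$ different sets. Hence $2^N\ge0.6\binom{p-2}{s}$, and
$$N\ge s\log_2\{(p-2)/s\}-1. \tag{6}$$

**A prior.** Use the factors $3,\dots,s+2$, and relabel them $k=1,\dots,s$. Put
$$\theta_0=(1-3\varepsilon/2)\tau,\qquad\theta_1=(1+\varepsilon/2)\tau .$$
Both lie in $[\tau/4,5\tau/4]$. Divide $[0,1]$ into $J$ equal cells. For $v\in\{0,1\}^s$, let $\mathbb P_v$ make the bits $X_{ik}$, $1\le i\le J$, $1\le k\le s$, independent with means $\theta_{v_k}$. On cell $i$, put $S(x_1)=\{k:X_{ik}=1\}$.

Then $t_k=J^{-1}\sum_iX_{ik}$. As $J\to\infty$, with probability tending to one, every $t_k$ is within $\varepsilon\tau/2$ of $\theta_{v_k}$. In that case the model is in $\mathcal G(s,\tau)$, and the only correct selection has indicator vector $v$.

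Let $\hat v$ be the indicator vector of the selection. For large $J$, we have $\mathbb P_v(\hat v=v)\ge1/2$ for all $v$. Fix the internal randomness of the design so that this inequality holds on average over $v$. We may assume that exactly $N$ runs are made. The design is now deterministic, and $\hat v$ is a function of the outputs $Y\in\{-1,1\}^N$.

Let $v^k$ be $v$ with entry $k$ changed. Let $\kappa(v,k)$ be the Kullback–Leibler divergence of the law of $Y$ under $\mathbb P_v$ from its law under $\mathbb P_{v^k}$. Let $\bar\kappa$ be its average over $v$ and $k$.

**The average divergence is large.** Draw $v$ and $k$ independently and uniformly. If $Y$ is generated under $\mathbb P_v$, the event $\{\hat v=v\}$ has probability at least $1/2$. If $Y$ is generated under $\mathbb P_{v^k}$, then $k$ is independent of $(v^k,Y)$. The same event then requires $\hat v$ and $v^k$ to differ exactly in entry $k$, which has probability at most $1/s$. The data processing inequality gives
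$$\bar\kappa\ge\tfrac12\log s-\log2. \tag{7}$$

**A bound on each divergence.** A given output sequence $z$ determines the locations of all runs. The output of each run depends only on the row $X_i=(X_{i1},\dots,X_{is})$ of the cell that it visits. Thus
$$\{Y=z\}=\bigcap_i\{X_i\in E_i(z)\}$$
for some sets $E_i(z)$. In particular, the rows remain independent given $Y$.

Fix $v$ and $k$. Write $\theta=\theta_{v_k}$, $\theta'=\theta_{1-v_k}$, $\pi_{ik}=\mathbb P_v(X_{ik}=1\mid Y)$ and $\beta=(\theta'-\theta)/\{\theta(1-\theta)\}$. The likelihood ratio of row $i$ under $\mathbb P_{v^k}$ against $\mathbb P_v$ is $1+\beta(X_{ik}-\theta)$. Taking conditional expectations, the likelihood ratio of $Y$ is
$$\prod_i(1+\xi_i),\qquad\xi_i=\beta(\pi_{ik}-\theta).$$
We have $\mathbb E_v\xi_i=0$, $|\beta|\le10\varepsilon$, and
$$1+\xi_i\ge\min\{\theta'/\theta,(1-\theta')/(1-\theta)\}\ge1/5 .$$
Since $-\log(1+\xi)\le-\xi+\xi^2/(1+\xi)$ for $\xi>-1$, we obtain
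$$\kappa(v,k)\le500\,\varepsilon^2\sum_i\mathbb E_v(\pi_{ik}-\theta_{v_k})^2. \tag{8}$$
We bound the sum in (8) in two ways.

**Each run returns one bit.** Let $\mathrm{kl}(\pi\|\theta)$ be the divergence between two Bernoulli laws, and let $g_\lambda=\theta+\lambda(\pi-\theta)\le\theta+\lambda$. By Taylor's formula,
$$\mathrm{kl}(\pi\|\theta)=(\pi-\theta)^2\int_0^1\frac{(1-\lambda)\,d\lambda}{g_\lambda(1-g_\lambda)}\ge\frac{(\pi-\theta)^2}2\int_0^{1/2}\frac{d\lambda}{\theta+\lambda}\ge\frac{(\pi-\theta)^2}4\log\frac1\tau .$$
The last step uses $1/(2\theta)\ge2/(5\tau)\ge\tau^{-1/2}$.

The quantity $\mathbb E_v\,\mathrm{kl}(\pi_{ik}\|\theta_{v_k})$ is the mutual information between $X_{ik}$ and $Y$ under $\mathbb P_v$. The bits $X_{ik}$ are independent, so these informations sum to at most the entropy of $Y$, which is at most $N\log2$. Summing (8) over $k$ gives
$$\bar\kappa\le\frac{2000\,\varepsilon^2N\log2}{s\log(1/\tau)}. \tag{9}$$

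**Each run visits one cell.** Let $I_i$ indicate that cell $i$ is visited. It is a function of $Y$. It is also a function of the rows other than $X_i$, because row $i$ has no effect before its first visit. If $I_i=0$, then $\pi_{ik}=\theta$. By Jensen's inequality and independence,
$$\mathbb E_v(\pi_{ik}-\theta)^2\le\mathbb E_v[I_i(X_{ik}-\theta)^2]\le\theta\,\mathbb E_vI_i .$$
Since $\sum_iI_i\le N$, inequality (8) gives
$$\bar\kappa\le625\,\varepsilon^2\tau N. \tag{10}$$

For large $s$, combining (7) with (9) and (10) yields
$$N\ge c\,\varepsilon^{-2}\{s\log(1/\tau)+1/\tau\}\log s .$$
In particular, $N\ge c\,s\log s$. Adding this to (6) gives $N\ge c'\,s\log p$, which completes the proof. $\square$

### S4 Proof of the lower bounds in Theorem 2

Take $s=\lfloor m/12\rfloor$. If $m_0$ is large enough, then $s_0\le s\le p-2$ and $s\ge m/13$.

A model in $\mathcal G(s,\tau)$ has range $2=2\sigma$, $t_2=1$ and $\sum_{k\ge3}t_k\le2s\tau$. With $x_1'$ an independent copy of $x_1$,
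$$t_1=\mathbb P\{S(x_1)\ne S(x_1')\}\le2\,\mathbb P\{S(x_1)\ne\emptyset\}\le4s\tau .$$
The mean dimension is therefore at most $1+6s\tau\le1+\nu/2\le\nu$, and
$$\mathcal G(s,\tau)\subseteq\mathcal F(p,\nu,K). \tag{11}$$
Proposition 1 now gives the lower bound in (a). It also gives the one in (b), where $m=p$. $\square$

### S5 Proof of Theorem 3

**Lower bound.** Take $s$ as in Section S4, and suppose that a single-stage design with at most $N$ runs succeeds on $\mathcal F(p,\nu,K)$. We convert it into a design for $\mathcal G(s,1/8)$.

Fix $G=\lfloor1/(8\tau)\rfloor\ge1/(16\tau)$ disjoint subintervals of $[0,1]$, each of length $8\tau$, and choose one uniformly at random. Given a model in $\mathcal G(s,1/8)$, rescale its step function $S(\cdot)$ onto the chosen interval and put $S=\emptyset$ elsewhere. This multiplies $t_3,\dots,t_p$ by $8\tau$. The new model lies in $\mathcal G(s,\tau)$, and hence in $\mathcal F(p,\nu,K)$ by (11). Among factors $3,\dots,p$, a correct $(\tau,1/2)$-selection for the new model is a correct $(1/8,1/2)$-selection for the original one.

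Apply the single-stage design to the new model. A run outside the chosen interval returns $x_2$ and needs no evaluation of the original model. The design points are independent of the chosen interval, so the expected number of runs inside it is at most $N/G$. Halt if this number exceeds $20N/G$, which has probability at most $1/20$.

The resulting design for $\mathcal G(s,1/8)$ uses at most $20N/G$ runs and succeeds with probability at least $2/3-1/20>0.6$. Proposition 1 gives $20N/G\ge c\,s\log p$, which is the required bound.

**Upper bound.** Include the runs of step 0 of Algorithm 2 in the batch. With probability at least $0.99$, we have $15/16\le\sigma^2/\hat\sigma^2\le17/16$. Condition on such a value of $\hat\sigma^2$.

Also include $R=\lceil\log_2(100p)\rceil$ independent rounds. In each round, use singleton groups if $p\le\nu/\tau$. Otherwise, assign the factors independently and uniformly to $\lceil320m\rceil$ groups. Run a Sobol' design on the groups with $l=\lceil1600K^2/\tau\rceil$ base points, and let $\hat V(S)$ be the average of $D(S)^2/2$. Flag the members of group $S$ if $\hat V(S)\ge0.8\,\tau\hat\sigma^2$. Select the factors flagged in at least $R/2$ rounds. The run size is $O(m\log p/\tau)$.

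Let $S$ be the group of factor $k$ in a given round, and put $t(S)=V(S)/\sigma^2$. By (1), $t(S)\ge t_k$. By (1) and Markov's inequality, $t(S)\le t_k+\tau/10$ with probability at least $31/32$.

Given $S$, the variance of $\hat V(S)/\sigma^2$ is at most $K^2t(S)/(2l)$. By Chebyshev's inequality, with probability at least $31/32$,
$$|\hat V(S)/\sigma^2-t(S)|\le\max\{t(S),\tau\}/10 .$$
When both events occur, $t_k\ge\tau$ implies $\hat V(S)/\hat\sigma^2\ge0.84\tau$, and $t_k\le\tau/2$ implies $\hat V(S)/\hat\sigma^2\le0.75\tau$.

Each round therefore errs on factor $k$ with probability at most $1/16$. As in Section S2, the vote errs with probability at most $2^{-R}\le1/(100p)$. A union bound over the factors completes the proof. $\square$
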